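\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}
\usepackage[margin=2.9cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Proximity gaps up to capacity in the rank metric}
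\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gabidulin codes with random evaluation points have proximity gaps and mutual correlated agreement up to capacity. For length $n$ and rate $R$ over $\F_{q^m}$, the result holds at every radius $r\le(1-R-\eps)n$, over every base field, and with $m$ linear in $n$. The error is $O(q^{r-m})$, which is optimal up to a constant factor. We also show that random linear rank metric codes have proximity gaps up to capacity whenever $m\ge 2n$, and for square matrices at every rate larger than $4/9$.
\end{abstract}

\maketitle

\section*{Introduction}

Proof systems based on error-correcting codes often need to check that several words are all close to a code, while testing only one random linear combination of them. Such a test is sound if the code has a \emph{proximity gap}: on any line, either all the words are close to the code, or only a small fraction of them is. This fraction is called the error. Many protocols require more, namely that the words agree with codewords in the same positions. The strongest common form of this requirement is the \emph{mutual correlated agreement} of \cite{whir}.

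In the Hamming metric these properties have been studied extensively. In \cite{bciks} E. Ben-Sasson, D. Carmon, Y. Ishai, S. Kopparty and S. Saraf establish proximity gaps for Reed--Solomon codes up to the Johnson radius. Proximity gaps up to capacity are now known for subspace design codes, random linear codes and random Reed--Solomon codes (see \cite{gg}, \cite{ggsw}, \cite{jlr} and \cite{yzsyn}). We refer to \cite{hks} for the recent progress on Reed--Solomon codes in large characteristic.

In the rank metric, the role of Reed--Solomon codes is played by the codes of P. Delsarte \cite{del} and E. Gabidulin \cite{gab}. Their proximity gaps are studied by S. Li, C. Xing, C. Yuan and R. Zhu in \cite{lxyz}. Half the minimum distance is a serious barrier in this setting. There is no Johnson radius to aim for, since some Gabidulin codes have exponentially large lists immediately beyond it (\cite{rw}). Gabidulin codes with random evaluation points are list decodable up to capacity, by \cite{gxyz1} and \cite{gxyz2} over large base fields and by \cite{yz} over any base field. However, to the best of our knowledge no proximity gap was known for rank metric codes of rate $R>0$ at a relative radius larger than $(1-R)/2$.

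In this paper we show that random Gabidulin codes of length $n$ over $\F_{q^m}$ have mutual correlated agreement at every radius $r\le(1-R-\eps)n$, as soon as $m/n$ exceeds a constant (Theorem~\ref{gabmain}). This holds for every $q$, for lines, and for curves of any fixed degree. The error is $\Theta(q^{r-m})$, and no code of minimum distance larger than $r+1$ has an error of smaller order.

We then consider matrices of arbitrary shape. Here the natural limit for the rate is the list decoding capacity $(1-r/n)(1-r/m)$ of \cite{ding} and \cite{gr}. We prove that below this rate a random linear code has error $O(q^{jr-m})$ on lines, where $j=\lceil 2n/(m-r)\rceil$, and that above it mutual correlated agreement fails (Corollary~\ref{capacity} and Proposition~\ref{converse}). This determines the threshold whenever $m\ge 2n$, and for every shape when $r/m<1/3$. In particular, it covers square matrices at rates larger than $4/9$.

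Section~\ref{prel} contains the definitions and a general lower bound on the error. In Section~\ref{reduction} we reduce the problem to one about spaces of bounded dimension which contain many words of small rank. Our main technical result describes such spaces, and is proved in Section~\ref{structure}. We apply it to Gabidulin codes in Section~\ref{secgab}, and to random linear codes in Section~\ref{secrandom}. Section~\ref{appl} collects the consequences for proximity gaps and lists the cases that remain open.

Several ingredients come from earlier work. Confining the nearby codewords to a space of small dimension, and then pruning that space, is the strategy of \cite{gg} and \cite{jlr}. The pruning argument goes back to \cite{krsw}, and the idea of working modulo the code appears in \cite{yzsyn}. Almost invariant subspaces are standard in the theory of amenable algebras (\cite{elek}) and in interference alignment (\cite{cj}). The scheme of the proof of Proposition~\ref{gabexp}, that is, passing to a minimal configuration and exposing the evaluation points one at a time, follows \cite{gz}, \cite{agl} and \cite{gxyz2}; see also \cite{yz}. The full text of \cite{lxyz} was not available to us, and none of our proofs depends on it.

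\section{Preliminaries}\label{prel}

We fix a prime power $q$ and integers $0\le r<n\le m$, and we write $\F:=\F_{q^m}$ and $[n]:=\{1,\ldots,n\}$. Dimensions over $\F$ and over $\F_q$ are denoted by $\dim$ and $\dim_q$, respectively. We identify a \textbf{word} $u\in\F^n$ with the $\F_q$-linear map $\F_q^n\to\F$ given by $x\mapsto\sum_i u_ix_i$. The \textbf{rank} of $u$ is the rank of this map. A \textbf{code} is a non-zero $\F$-subspace $\mC\subseteq\F^n$, and its \textbf{minimum distance} $d(\mC)$ is the least rank of a non-zero codeword.

\begin{definition}
Let $1\le k\le n$, and let $\alpha\in\F^n$ have rank $n$. The \textbf{Gabidulin code} of dimension $k$ with evaluation vector $\alpha$ consists of the words $(f(\alpha_1),\ldots,f(\alpha_n))$, where $f=\sum_{j<k}a_jX^{q^j}$ ranges over the linearized polynomials over $\F$ of $q$-degree smaller than $k$. It has minimum distance $n-k+1$.

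A \textbf{random Gabidulin code} is obtained by choosing $\alpha$ uniformly among the words of rank $n$. A \textbf{random linear code} of dimension $k$ is a uniformly chosen $k$-dimensional subspace of $\F^n$.
\end{definition}

\begin{definition}
Let $K\subseteq\F_q^n$ be an $\F_q$-subspace. A word $u$ \textbf{agrees with $\mC$ on $K$} if $u-c$ vanishes on $K$ for some $c\in\mC$. We say that $u$ is \textbf{$r$-close} to $\mC$ if $u-c$ has rank at most $r$ for some $c\in\mC$. Equivalently, $u$ agrees with $\mC$ on a subspace of dimension at least $n-r$.
\end{definition}

The next definition is the rank metric version of mutual correlated agreement.

\begin{definition}\label{defexc}
Let $\ell\ge1$, let $u_0,\ldots,u_\ell$ be words, and set $u(\lambda):=\sum_{i=0}^\ell\lambda^iu_i$. A parameter $\lambda\in\F$ is \textbf{exceptional} if there is a subspace $K\subseteq\F_q^n$ with $\dim_qK\ge n-r$ such that:
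\begin{enumerate}
\item $u(\lambda)$ agrees with $\mC$ on $K$,
\item some $u_i$ does not agree with $\mC$ on $K$.
\end{enumerate}
We denote by $\Exc_\ell(\mC,r)$ the largest number of exceptional parameters, over all choices of $u_0,\ldots,u_\ell$. The \textbf{error} is $\Exc_\ell(\mC,r)/q^m$.
\end{definition}

\begin{remark}\label{gap}
Suppose that $u(\lambda)$ is $r$-close to $\mC$ for more than $\Exc_\ell(\mC,r)$ values of $\lambda$. One of these is not exceptional, so $u_0,\ldots,u_\ell$ agree with $\mC$ on a common subspace of dimension at least $n-r$. Hence $u(\lambda)$ is $r$-close to $\mC$ for all $\lambda$. Thus a bound on $\Exc_\ell(\mC,r)$ gives both correlated agreement and a proximity gap, with no loss in the radius.
\end{remark}

Every word is $(n-k)$-close to every code of dimension $k$, so the radii of interest are those smaller than $n-k$. We address the following problem.

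\begin{question}\label{que}
Are there rank metric codes, and in particular Gabidulin codes, whose error is small at radii larger than $(n-k)/2$? How large can the radius be, and how small can the error be?
\end{question}

We start with an elementary lower bound, for which we claim no novelty.

\begin{proposition}\label{lower}
If $d(\mC)>r+1$, then $\Exc_\ell(\mC,r)\ge(q^{r+1}-1)/(q-1)\ge q^r$.
\end{proposition}

\begin{proof}
Let $u_1$ be a word of rank $r+1$, define $u_0(x):=-u_1(x)^q$, and let $u_i:=0$ for $i\ge2$. Take $x\notin\ker u_1$ and $\lambda:=u_1(x)^{q-1}$. Then $u(\lambda)$ vanishes on $K:=\ker u_1+\F_qx$, which has dimension $n-r$. A codeword equal to $u_1$ on $K$ would be non-zero and of rank at most $r+1$. Hence $\lambda$ is exceptional. As $x$ varies, $\lambda$ takes $(q^{r+1}-1)/(q-1)$ values.
\end{proof}

We will also use the following standard estimates.

\begin{lemma}\label{counts}
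Let $v:=r(m+n-r)$.
\begin{enumerate}
\item The space $\F_q^n$ has at most $4q^{s(n-s)}$ subspaces of dimension $s$.
\item The number of words of rank at most $r$ lies between $q^v/4$ and $4q^v$.
\item A random linear code of dimension $k$ contains $D$ given $\F$-linearly independent words with probability at most $q^{-Dm(n-k)}$.
\end{enumerate}
\end{lemma}

\section{From exceptional parameters to words of small rank}\label{reduction}

\begin{notation}\label{witness}
Given $\mC$ and $u_0,\ldots,u_\ell$, let $\mC':=\mC+\F u_0+\cdots+\F u_\ell$. For each exceptional $\lambda$ we fix a subspace $K_\lambda$ as in Definition~\ref{defexc}, and a word $e_\lambda\in u(\lambda)+\mC$ which vanishes on $K_\lambda$. Then $e_\lambda\in\mC'$ has rank at most $r$.
\end{notation}

A subspace which meets the code in small dimension accounts for few exceptional parameters.

\begin{lemma}\label{prune}
Assume $d(\mC)>r$. Let $E\subseteq\mC'$ be an $\F$-subspace and let $D:=\dim(E\cap\mC)$. There are at most $\ell(2q^r)^{D+1}$ exceptional $\lambda$ with $e_\lambda\in E$.
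\end{lemma}

\begin{proof}
Let $A:=E\cap\mC$. Choose a complement of $A$ in $E$, and extend it to a complement $E'$ of $\mC$ in $\mC'$. Let $w_i\in E'$ be congruent to $u_i$ modulo $\mC$. If $e_\lambda\in E$, then $e_\lambda\in\sum_i\lambda^iw_i+A$.

Fix such a $\lambda$. We choose $x_1,\ldots,x_D\in K_\lambda$ one at a time. At each step take a non-zero word of $A$ which vanishes at the vectors already chosen. Since $d(\mC)>r$, this word is non-zero on at least half of $K_\lambda$, and we pick the next vector there. In the end, evaluation at $x_1,\ldots,x_D$ is an isomorphism $A\to\F^D$.

Let $w_i'$ be the unique word of $w_i+A$ which vanishes at $x_1,\ldots,x_D$. The word $e_\lambda-\sum_i\lambda^iw_i'$ lies in $A$ and vanishes at these vectors, so it is zero. Since $\lambda$ is exceptional, some $w_i'$ does not vanish on $K_\lambda$. Pick $x_{D+1}\in K_\lambda$ with $w_i'(x_{D+1})\ne0$. Then $\lambda$ is a root of the non-zero polynomial $\sum_iw_i'(x_{D+1})X^i$, which depends only on $(x_1,\ldots,x_{D+1})$.

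Each $\lambda$ produces at least $(q^{n-r}/2)^{D+1}$ tuples, and each of the $q^{n(D+1)}$ possible tuples is produced by at most $\ell$ values of $\lambda$. The bound follows.
\end{proof}

\begin{definition}
A family of vectors in a $t$-dimensional $\F$-space is in \textbf{general position} if any $t$ of them are linearly independent. Let $L\ge t\ge2$. A $t$-dimensional subspace $E\subseteq\F^n$ is \textbf{$L$-rich} if it contains $L$ words of rank at most $r$ in general position.
\end{definition}

\begin{proposition}\label{criterion}
Let $j\ge1$ and $L\ge t_0\ge2$ be integers, and let $d(\mC)>r$. Assume that:
\begin{enumerate}
\item[(A)] no $t_0$-dimensional space $E$ spanned by words of rank at most $r$ has $\dim(E\cap\mC)\ge t_0-\ell-1$,
\item[(B)] no $L$-rich space $E$ of dimension $t<t_0$ has $\dim(E\cap\mC)\ge\max\{j,t-\ell-1\}$.
\end{enumerate}
Then $\Exc_\ell(\mC,r)\le\ell L^{t_0^2}(2q^r)^j$.
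\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of words of $\mC'$ of rank at most $r$. Every subspace $E\subseteq\mC'$ satisfies $\dim(E\cap\mC)\ge\dim E-\ell-1$. Hence by (A) the span of $\Sigma$ has dimension smaller than $t_0$.

We claim that if $E\subseteq\mC'$ has dimension $t<t_0$, then $\Sigma\cap E$ is covered by at most $L^{t^2}$ subspaces of $E$, each meeting $\mC$ in dimension smaller than $j$. The proposition follows from the claim and Lemma~\ref{prune}.

We argue by induction on $t$. We may assume that $\dim(E\cap\mC)\ge j$ and that $\Sigma\cap E$ spans $E$. Since $d(\mC)>r$, this forces $t\ge2$. Extend a basis of $E$ contained in $\Sigma$ to a maximal subset of $\Sigma\cap E$ in general position. By (B) this subset has fewer than $L$ elements. By maximality, every word of $\Sigma\cap E$ lies in the span of $t-1$ of them. So $\Sigma\cap E$ is covered by at most $L^{t-1}$ hyperplanes of $E$, and the claim follows from $L^{t-1}L^{(t-1)^2}\le L^{t^2}$.
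\end{proof}

\section{Spaces with many words of small rank}\label{structure}

The difficulty lies in condition (B). This section provides two tools for it. The first one says that a bounded number of elements of $\F$ behave almost as if they belonged to a small subfield. For $\F_q$-subspaces $W,B\subseteq\F$, we denote by $WB$ the $\F_q$-span of the products of their elements.

\begin{lemma}\label{folner}
For every integer $w\ge1$ and every $0<\eta\le1$ there is an integer $\beta_0=\beta_0(w,\eta)$ with the following property. Let $W\subseteq\F$ be an $\F_q$-subspace with $1\in W$ and $\dim_qW\le w$.
\begin{enumerate}
\item There is a non-zero $\F_q$-subspace $B\subseteq\F$ with $\dim_qB\le\beta_0$ and $\dim_qWB\le(1+\eta)\dim_qB$.
\item For every integer $s\ge1$ there is an $\F_q$-subspace $S\subseteq\F$ with $\dim_qS\ge\min\{s,m\}$ and $\dim_qWS\le(1+\eta)s+2\beta_0$.
\end{enumerate}
\end{lemma}

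\begin{proof}
Choose $\tau$ with $(1+\eta)^\tau>(\tau+1)^w=:\beta_0$. Counting monomials gives $\dim_qW^i\le(i+1)^w$, where $W^0:=\F_q$. Hence $B:=W^i$ satisfies (1) for some $i<\tau$.

Let $b:=\dim_qB$. If $s+b>m$, then $S:=\F$ satisfies (2). Otherwise we build a direct sum $S=\mu_1B\oplus\mu_2B\oplus\cdots$ and stop as soon as its dimension is at least $s$. If the current sum has dimension $s'<s$, then it meets $\mu B$ non-trivially for at most $(q^{s'}-1)(q^b-1)<q^m-1$ values of $\mu\ne0$. So the construction can continue. In the end $\dim_qWS\le(1+\eta)\dim_qS\le(1+\eta)(s+b)$.
\end{proof}

The second tool exploits the fact that the kernel of a word is defined over $\F_q$. As in Stepanov's method, we use that derivations annihilate $q$-th powers.

\begin{notation}
If $P$ is a matrix or a vector over $\F$, then $P^{[j]}$ is obtained by raising all its entries to the power $q^j$. If $K\subseteq\F_q^\nu$ is a subspace, then $K_\F$ is its $\F$-span in $\F^\nu$.
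\end{notation}

\begin{lemma}\label{tangent}
For all integers $p,J\ge1$ there is $M_0=M_0(q,p,J)$ with the following property. Let $P(x)=P_0+x_1P_1+\cdots+x_pP_p$, where the $P_a$ are matrices over $\F$ with $\nu$ columns, and set
$$U(\lambda):=\bigcap_{j=0}^J\ker P(\lambda)^{[j]}\subseteq\F^\nu\qquad\text{for }\lambda\in\F^p.$$
If $\Lambda\subseteq\F^p$ has more than $M_0$ elements, then there exist $\lambda\in\Lambda$ and a non-zero $y\in\F^p$ such that $y_1P_1+\cdots+y_pP_p$ has rank at most $2\nu/J$ on $U(\lambda)$.
\end{lemma}

\begin{proof}
Let $Q:=q^J$, and choose $\tau$ with $(1+1/J)^\tau>(\tau Q+1)^p$. Set $\Delta:=\tau Q$ and $M_0:=((\Delta+1)^p+1)\Delta^p$.

We first find a subset of $\Lambda$ with a tangent direction at each of its points. For $\Lambda'\subseteq\Lambda$, let $\mI(\Lambda')$ be the space of polynomials in $\F[x_1,\ldots,x_p]$ of degree at most $\Delta$ which vanish on $\Lambda'$. Call $\lambda\in\Lambda'$ isolated if the gradients at $\lambda$ of these polynomials span $\F^p$. There are at most $\Delta^p$ isolated points, by B\'ezout's Theorem applied to $p$ general linear combinations of elements of $\mI(\Lambda')$ over the algebraic closure. Starting from $\Lambda$, remove all the isolated points, and repeat. If a round does not enlarge $\mI$, then it leaves no isolated point. Since $\dim\mI\le(\Delta+1)^p$, there are at most $(\Delta+1)^p+1$ rounds. We are left with a non-empty set $\Lambda'$ without isolated points.

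Let $H(e)$ be the dimension of the space of functions $\Lambda'\to\F$ given by polynomials of degree at most $e$. We have $H(0)=1$ and $H(\Delta)\le(\Delta+1)^p$. By the choice of $\tau$, there is $e\ge0$ with $e+Q\le\Delta$ and
$$H(e+Q)\le(1+1/J)H(e).$$
Choose $\Lambda''\subseteq\Lambda'$ of cardinality $H(e+Q)$ such that every polynomial of degree at most $e+Q$ which vanishes on $\Lambda''$ also vanishes on $\Lambda'$.

Consider vectors $v(x)$ of $\nu$ polynomials of degree at most $e$. Their evaluations form a subspace of $(\F^\nu)^{\Lambda''}$ of dimension $\nu H(e)$, hence of codimension at most $\nu|\Lambda''|/J$. Let $\mV$ be the space of those $v$ with $v(\lambda)\in U(\lambda)$ for all $\lambda\in\Lambda''$. The image of $\mV$ in $\bigoplus_{\lambda\in\Lambda''}U(\lambda)$ has codimension at most $\nu|\Lambda''|/J$. Therefore there is $\lambda\in\Lambda''$ such that $\mV(\lambda):=\{v(\lambda)\mid v\in\mV\}$ has codimension at most $\nu/J$ in $U(\lambda)$. Since $\lambda$ is not isolated, there is $y\ne0$ such that the derivation $\partial:=\sum_ay_a\,\partial/\partial x_a$ satisfies $(\partial g)(\lambda)=0$ for all $g\in\mI(\Lambda')$.

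Let $v\in\mV$ and $0\le j\le J$. The entries of
$$\Big(P_0^{[j]}+\sum_ax_a^{q^j}P_a^{[j]}\Big)v(x)$$
have degree at most $e+Q$ and vanish on $\Lambda''$, so they belong to $\mI(\Lambda')$. Apply $\partial$ and evaluate at $\lambda$. For $j\ge1$ we obtain $P(\lambda)^{[j]}(\partial v)(\lambda)=0$. For $j=0$ we obtain $(\sum_ay_aP_a)v(\lambda)=-P(\lambda)(\partial v)(\lambda)$. Hence
\begin{equation}\label{incl}
\Big(\sum_ay_aP_a\Big)\mV(\lambda)\subseteq P(\lambda)U',\qquad\text{where }U':=\bigcap_{j=1}^J\ker P(\lambda)^{[j]}.
\end{equation}

Since the Frobenius map is an automorphism of $\F$, the intersection of the spaces $\ker P(\lambda)^{[j]}$ over $s$ consecutive values of $j$ has a dimension $k_s$ which depends only on $s$. The intersections over $0\le j\le s-1$ and over $1\le j\le s$ both lie in the intersection over $1\le j\le s-1$. Thus $k_{s+1}\ge2k_s-k_{s-1}$, that is, the differences $k_s-k_{s+1}$ are non-increasing. As $k_0=\nu$, we get
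$$\dim P(\lambda)U'=k_J-k_{J+1}\le\nu/J.$$
The lemma follows from (\ref{incl}) and the choice of $\lambda$.
\end{proof}

By iterating Lemma~\ref{tangent} we pass from one direction to all of them.

\begin{lemma}\label{boot}
For all $t\ge2$ and $\delta>0$ there is $M_1=M_1(q,t,\delta)$ with the following property. Let $h\mapsto P(h)$ be an $\F$-linear map from $\F^t$ to a space of matrices over $\F$ with $\nu$ columns, and let $Z:=\bigcap_h\ker P(h)$. Let $(h_i)$ be a finite family of non-zero vectors of $\F^t$ in general position, and let $K_i\subseteq\F_q^\nu$ be subspaces with $P(h_i)K_i=0$. Then the image of $(K_i)_\F$ in $\F^\nu/Z$ has dimension at most $\delta\nu$ for all but at most $M_1$ indices $i$.
\end{lemma}

\begin{proof}
Set $\delta_t:=\delta$, and for $s=t-1,\ldots,1$ set $J_s:=\lceil4/\delta_{s+1}\rceil$ and $\delta_s:=\delta_{s+1}/(2J_s+4)$. For a subspace $T\subseteq\F^t$, let $\rho_i(T)$ be the codimension of $(K_i)_\F\cap\bigcap_{h\in T}\ker P(h)$ in $(K_i)_\F$. Then $\rho_i(T+T')\le\rho_i(T)+\rho_i(T')$ and $\rho_i(\F h_i)=0$. Let $T_i$ have the largest dimension among the subspaces $T$ with $h_i\in T$ and $\rho_i(T)\le\delta_{\dim T}\,\nu$.

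The conclusion holds for $i$ whenever $T_i=\F^t$. A proper subspace contains at most $t-1$ of the $h_i$. So it suffices to bound the number of distinct $T_i$ of each dimension $s<t$. Up to a factor $2^t$ and a permutation of the coordinates, we only need to count those which are the row space of a matrix $(I_s\mid X)$. We claim that there are at most $M_0(q,s(t-s),J_s)$ of them.

Assume otherwise. Let $\widetilde P(X)$ be obtained by stacking the matrices $P(h)$, where $h$ runs through the rows of $(I_s\mid X)$. It is affine linear in the entries of $X$. Lemma~\ref{tangent}, applied to $\widetilde P$ with $J=J_s$, gives a matrix $X$ representing some $T_i$ and a non-zero direction $Y$. Let $h$ be a non-zero row of $(0\mid Y)$. Then $h\notin T_i$, and $P(h)$ has rank at most $2\nu/J_s$ on $U(X)$.

The matrix $\widetilde P(X)$ has rank $\rho_i(T_i)\le\delta_s\nu$ on $(K_i)_\F$. The same holds for each $\widetilde P(X)^{[j]}$, because $K_i$ is defined over $\F_q$. So $U(X)\cap(K_i)_\F$ has codimension at most $(J_s+1)\delta_s\nu$ in $(K_i)_\F$. It follows that
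$$\rho_i(T_i+\F h)\le\delta_s\nu+(J_s+1)\delta_s\nu+2\nu/J_s\le\delta_{s+1}\nu,$$
which contradicts the choice of $T_i$.
\end{proof}

\begin{notation}
Let $h_1,\ldots,h_L\in\F^t$ be row vectors, and let $K_1,\ldots,K_L\subseteq\F_q^n$ be subspaces. For a subspace $N\subseteq\F_q^n$ and $I\subseteq[L]$ we define the $\F$-space
$$\mH(N,I):=\{\Phi\in\Hom_{\F_q}(N,\F^t)\mid h_i\Phi(x)=0\text{ for all }i\in I,\ x\in K_i\cap N\}.$$
\end{notation}

\begin{theorem}\label{core}
For all $t\ge2$ and $0<\eta\le1$ there is $L=L(q,t,\eta)\ge t$ with the following property. If $h_1,\ldots,h_L\in\F^t$ are in general position and $K_1,\ldots,K_L\subseteq\F_q^n$ are arbitrary subspaces, then there exist a subspace $N\subseteq\F_q^n$ and a non-empty $I\subseteq[L]$ such that:
\begin{enumerate}
\item $\dim_q(K_i\cap N)\ge\dim_qK_i-\eta n$ for all $i\in I$,
\item $\dim\mH(N,I)\le\eta n$.
\end{enumerate}
\end{theorem}

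\begin{proof}
Set $\gamma:=\eta^2/(2t)$, $\delta:=\eta\gamma/(2t)$ and $M_1:=M_1(q,t,\delta)$, and take $L\ge t+2tM_1/\eta$. We start from $N=\F_q^n$ and $I=[L]$, and we shrink the pair $(N,I)$ as long as (2) fails.

Let $\Phi_1,\ldots,\Phi_d$ be a basis of $\mH(N,I)$, with $d>\eta n$. Extend these maps $\F$-linearly to $N_\F$, and let $Z$ be their common kernel. Since $\mH(N,I)$ embeds in $\Hom_\F(N_\F/Z,\F^t)$, the codimension of $Z$ in $N_\F$ is larger than $\eta n/t$. Apply Lemma~\ref{boot} to $P(h):=(h\Phi_1,\ldots,h\Phi_d)^\top$ and to the spaces $K_i\cap N$. After deleting at most $M_1$ indices from $I$, we obtain a set $I'$ such that $(K_i\cap N)_\F$ has dimension at most $\delta n$ modulo $Z$ for all $i\in I'$.

Now start from $N'=0$. As long as adding some $K_i\cap N$ with $i\in I'$ increases $\dim_qN'$ by more than $\gamma n$, add it. At most $1/\gamma$ spaces are added, so
$$\dim_qN'\le\dim Z+\delta n/\gamma\le\dim_qN-\eta n/(2t).$$
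By the stopping rule, $\dim_q(K_i\cap N')\ge\dim_q(K_i\cap N)-\gamma n$ for all $i\in I'$. We replace $(N,I)$ by $(N',I')$.

This step is performed at most $2t/\eta$ times. Hence the final $I$ is non-empty, and each $K_i\cap N$ with $i\in I$ has lost at most $2t\gamma n/\eta=\eta n$ dimensions.
\end{proof}

\begin{remark}\label{use}
We will use Theorem~\ref{core} in the following situation. Let $E$ be an $L$-rich space of dimension $t$. A basis of $E$ defines an $\F_q$-linear map $\Phi:\F_q^n\to\F^t$. The $L$ words of rank at most $r$ have the form $h_i\Phi$, with the $h_i$ in general position. Take $K_i:=\ker(h_i\Phi)$, let $N$ and $I$ be given by the theorem, and let $\nu:=\dim_qN$. Then $\Phi|_N\in\mH(N,I)$, and
\begin{equation}\label{nu}
\nu\ge\dim_q(K_i\cap N)\ge n-r-\eta n\qquad\text{for all }i\in I.
\end{equation}
\end{remark}

\section{Gabidulin codes with optimal error}\label{secgab}

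In this section we show that an expansion property of the code implies the smallest possible order for the error. We then prove that random Gabidulin codes have this property.

\begin{definition}
For an $\F_q$-subspace $A\subseteq\F^n$, let $A(\F_q^n)\subseteq\F$ be the $\F_q$-span of all the entries of the words of $A$. A code $\mC$ is \textbf{$(\beta,s)$-expanding} if $\dim_qA(\F_q^n)\ge s\dim_qA$ for every $\F_q$-subspace $A\subseteq\mC$ with $\dim_qA\le\beta$.
\end{definition}

\begin{theorem}\label{expanding}
For all $q$, $\ell$ and $0<\eps<1$ there are integers $\beta,M\ge1$ such that every $(\beta,r+\eps n)$-expanding code satisfies $\Exc_\ell(\mC,r)\le Mq^r$.
\end{theorem}

\begin{proof}
Fix an integer $t_0>(2\ell+2)(1+1/\eps)$, and let $\eta:=\eps/(t_0+2)$. Choose $L\ge t_0$ with $L\ge L(q,t,\eta)$ for all $2\le t<t_0$. Let $\beta:=t_0\,\beta_0(w,\eta)$, where $w:=1+t_0(L+\ell+1)$. We check the assumptions of Proposition~\ref{criterion} with $j=1$. Expansion of the one-dimensional subspaces gives $d(\mC)>r$.

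Suppose that (A) fails for a space $E$ with a basis $e_1,\ldots,e_{t_0}$ of words of rank at most $r$. Let $\pi:E\to\F^{\ell+1}$ be an $\F$-linear map with kernel $E\cap\mC$. Let $W$ be the $\F_q$-span of $1$ and of the coordinates of the $\pi(e_i)$. Take $B$ as in Lemma~\ref{folner}, and let $b:=\dim_qB$. The space $\bigoplus_iBe_i$ has $\F_q$-dimension $t_0b$, and $\pi$ maps it into $(WB)^{\ell+1}$. Hence its intersection $A$ with $\mC$ satisfies $(t_0-2\ell-2)b\le\dim_qA\le\beta$. On the other hand, $A(\F_q^n)\subseteq\sum_iB\,e_i(\F_q^n)$ has dimension at most $t_0br$. Expansion gives $(t_0-2\ell-2)(r+\eps n)\le t_0r$, which contradicts the choice of $t_0$.

Suppose now that (B) fails. Then some $L$-rich space $E$ of dimension $t<t_0$ contains a non-zero codeword $c$. We use Remark~\ref{use} with $L(q,t,\eta)$ of the words and with a basis of $E$ whose first element is $c$. The $\F$-spaces $\F^t\otimes_{\F_q}N$ and $\Hom_{\F_q}(N,\F^t)$ are dual to each other, and $\mH(N,I)$ is the annihilator of the tensors $h_i\otimes x$ with $i\in I$ and $x\in K_i\cap N$. So we can choose at least $t\nu-\eta n$ of these tensors which are linearly independent over $\F$.

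Let $W$ be the $\F_q$-span of $1$ and of the coordinates of the $h_i$. Take $B$ as in Lemma~\ref{folner}, let $b:=\dim_qB$, and consider the $\F_q$-linear map
$$(WB)^t\otimes_{\F_q}N\to\F,\qquad y\otimes x\mapsto y\Phi(x).$$
Its domain has dimension at most $(1+\eta)bt\nu$. Its kernel contains the $B$-multiples of the chosen tensors, which span an $\F_q$-space of dimension at least $b(t\nu-\eta n)$. Hence its image has dimension at most $\eta(t+1)bn$. Since $B\subseteq WB$, the image contains $B\,c(N)$. By (\ref{nu}), the space $A:=Bc\subseteq\mC$ satisfies
$$\dim_qA(\F_q^n)\le b(n-\nu)+\eta(t+1)bn\le b\big(r+\eta(t+2)n\big)<b(r+\eps n).$$
As $\dim_qA=b\le\beta$, this contradicts expansion.
\end{proof}

\begin{proposition}\label{gabexp}
Let $\beta\ge1$ be an integer and let $0<\eps<1$. Assume that $n$ is sufficiently large in terms of $\beta$ and $\eps$, that $m\ge16\beta^2n/\eps$, and that $1\le k\le(1-\eps)n$. A random Gabidulin code of dimension $k$ is $(\beta,n-k-\eps n)$-expanding with probability at least $1-q^{-\eps mn/8}$.
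\end{proposition}

\begin{proof}
Let $g:=\lfloor\eps n/2\rfloor$, $l:=k+g$ and $k':=l+\beta+1$. For large $n$ we have $k'\le k+\eps n$. We let $\alpha$ be uniform in $\F^n$, and condition on its rank at the end. For $1\le b\le\beta$, call a subspace $\mK\subseteq\Mat_{n\times b}(\F_q)$ \emph{stable} if $\dim_q\{XG\mid X\in\mK\}\ge wk'$ for every $w\ge1$ and every $b\times w$ matrix $G$ over $\F_q$ of rank $w$.

Suppose that $\alpha$ has rank $n$ and that the code is not $(\beta,n-k-\eps n)$-expanding. Then there is an $\F_q$-subspace $A$ of the code with $1\le\dim_qA\le\beta$, such that the evaluation map $\F_q^n\otimes A\to\F$ has a kernel of dimension at least $k'\dim_qA$. Take $A$ minimal. Let $f_1,\ldots,f_b$ be the linearized polynomials corresponding to a basis of $A$, and regard the kernel as a space $\mK$ of $n\times b$ matrices. By definition,
\begin{equation}\label{relation}
f_1(z_1)+\cdots+f_b(z_b)=0\qquad\text{whenever }z=\alpha X\text{ with }X\in\mK.
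\end{equation}
If $G$ is as above, then the matrices $X\in\mK$ with $XG=0$ form the kernel attached to a subspace of $A$ of codimension $w$. By minimality this kernel has dimension at most $(b-w)k'$. Hence $\mK$ is stable.

We now fix a stable $\mK$. We bound the probability that (\ref{relation}) has a non-zero solution $(f_1,\ldots,f_b)$ in linearized polynomials of $q$-degree smaller than $k$.

First we claim that $\Pi\mK=\Mat_{l\times b}(\F_q)$ for some $l\times n$ matrix $\Pi$ over $\F_q$. Choose $\Pi$ uniformly. If equality fails, then some non-zero $l\times b$ matrix $Z$ is orthogonal to $\Pi\mK$ for the standard bilinear form. Write $Z=YG^\top$, where $Y$ and $G$ have $w$ independent columns. Then $\Pi^\top Y$ is a uniform $n\times w$ matrix, and $Z$ is orthogonal to $\Pi\mK$ if and only if $\Pi^\top Y$ is orthogonal to $\mK G$. This has probability at most $q^{-wk'}$. There are at most $q^{w(l+b)}$ matrices $Z$ of rank $w$, so the probability of failure is at most $\sum_{w=1}^bq^{-w}<1$. This proves the claim.

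A change of basis of $\F_q^n$ preserves the distribution of $\alpha$, so we may assume that $\Pi$ selects the first $l$ rows. Let $\mathbf e_1,\ldots,\mathbf e_b$ be the standard basis of $\F^b$. For $s\in[l]$ and $a\in[b]$, fix a matrix of $\mK$ whose first $l$ rows are zero except for a $1$ in position $(s,a)$. In (\ref{relation}) it gives a vector
$$z_{s,a}=\alpha_s\mathbf e_a+y_{s,a},$$
where $y_{s,a}$ depends only on $\alpha_{l+1},\ldots,\alpha_n$. We fix these last coordinates.

For $S\subseteq[l]$ of cardinality $j$, let $\Delta_S$ be the determinant of the $bj\times bj$ matrix with rows
$$\big(z_{s,a},\,z_{s,a}^{[1]},\ldots,z_{s,a}^{[j-1]}\big),\qquad s\in S,\ a\in[b],$$
and let $\Delta_\emptyset:=1$. If $|S|=k$ and $\Delta_S\ne0$, then (\ref{relation}) has only the zero solution. Let $s\notin S$. In $\Delta_{S\cup\{s\}}$ only $b$ rows involve $\alpha_s$. Each of them has degree $q^j$ in $\alpha_s$, with leading coefficient $(0,\ldots,0,\mathbf e_a)$. Hence $\Delta_{S\cup\{s\}}$ has degree at most $bq^j$ in $\alpha_s$, and the coefficient of $\alpha_s^{bq^j}$ is $\pm\Delta_S$.

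Start from $S=\emptyset$ and expose $\alpha_1,\ldots,\alpha_l$ in order. Add $s$ to $S$ if $\Delta_{S\cup\{s\}}\ne0$, reject it otherwise, and stop when $|S|=k$. Conditionally on the past, an index is rejected with probability at most $\beta q^{n-m}\le q^{-3m/4}$. If $|S|$ never reaches $k$, then at least $g\ge\eps n/3$ indices are rejected. This has probability at most $2^nq^{-\eps mn/4}$.

There are at most $\beta q^{\beta^2n^2}\le\beta q^{\eps mn/16}$ stable spaces, and $\alpha$ has rank $n$ with probability at least $1/2$. So a random Gabidulin code fails to expand with probability at most $2^{n+1}\beta q^{-3\eps mn/16}\le q^{-\eps mn/8}$.
\end{proof}

We can now answer Question~\ref{que}.

\begin{theorem}\label{gabmain}
For all $q$, $\ell$ and $0<\eps<1$ there are constants $\kappa$, $M$ and $n_0$ with the following property. Let $n\ge n_0$, $m\ge\kappa n$ and $r\le n-k-\eps n$. With probability at least $1-q^{-\eps mn/16}$, a random Gabidulin code $\mC$ of dimension $k$ satisfies
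$$q^r\le\Exc_\ell(\mC,r)\le Mq^r.$$
\end{theorem}

\begin{proof}
Let $\beta$ and $M$ be given by Theorem~\ref{expanding} for $\eps/2$, and let $\kappa:=32\beta^2/\eps$. By Proposition~\ref{gabexp}, with the stated probability $\mC$ is $(\beta,n-k-\eps n/2)$-expanding, hence $(\beta,r+\eps n/2)$-expanding. This gives the upper bound. The lower bound is Proposition~\ref{lower}, since $d(\mC)=n-k+1>r+1$.
\end{proof}

\section{Random linear codes of arbitrary shape}\label{secrandom}

We now drop the assumption that $m/n$ is large. A direct union bound over the kernels of the $L$ words of a rich space is then too expensive, since it costs a factor $q^{Lr(n-r)}$. The next result gives a bound whose main term does not depend on $L$.

\begin{proposition}\label{count}
For all $q$, $t\ge2$ and $0<\theta\le1$ there are $L$ and $n_0$ with the following property. If $n\ge n_0$ and $1\le D\le t$, then the number of linearly independent $D$-tuples of words which lie in some $L$-rich space of dimension $t$ is at most $q^e$, where
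$$e=\max\{Drm+r(n-r),\ trn\}+\theta mn.$$
\end{proposition}

\begin{proof}
Let $\eta:=\theta/(4t+3)$ and $L:=L(q,t,\eta)$. The implied constants below depend only on $q$, $t$ and $\theta$. Extend the tuple to a basis of the rich space, and let $\Phi$, $h_i$, $K_i$, $N$, $I$, $\nu$ be as in Remark~\ref{use}. By (\ref{nu}), for $i\in I$ the $\F_q$-space $h_i\Phi(N)$ has dimension at most $s:=\lfloor\nu-n+r+\eta n\rfloor$, and $0\le s\le2n$.

Let $W$ be the $\F_q$-span of $1$ and of the coordinates of the $h_i$. By Lemma~\ref{folner} we can fix a space $S$, depending only on $W$ and $\nu$, with
$$\dim_qS\ge\min\{s+L,m\}\qquad\text{and}\qquad\dim_qWS\le\nu-n+r+3\eta n+O(1).$$
Let $\Tr:\F\to\F_q$ be the trace. Given $z\ne0$, a uniform $\mu\in\F\setminus\{0\}$ satisfies $\Tr(\mu zS)=0$ with probability at most $q^{-s-L}$; this probability is zero if $S=\F$. Since $Lq^sq^{-s-L}<1$, there is $\mu$ such that $\Tr(\mu zS)\ne0$ for all $i\in I$ and all non-zero $z\in h_i\Phi(N)$. For this $\mu$ we have
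\begin{equation}\label{recover}
K_i\cap N=\{x\in N\mid\Tr(\mu y\,h_i\Phi(x))=0\text{ for all }y\in S\}\qquad(i\in I).
\end{equation}

We describe the tuple by the following data.
\begin{enumerate}
\item The vectors $h_i$, the set $I$, the scalar $\mu$, and the space $N$. For a given $\nu$ there are at most $q^{\nu(n-\nu)+O(m)}$ choices.
\item The $t$ bilinear forms $(y,x)\mapsto\Tr(\mu y\,\Phi_a(x))$ on $WS\times N$, where $\Phi_1,\ldots,\Phi_t$ are the coordinates of $\Phi$. There are at most $q^{t\nu\dim_qWS}$ choices.
\item The map $\Phi|_N$. The coordinates of $h_i$ lie in $W$, so by (\ref{recover}) the previous data determine $K_i\cap N$ for all $i\in I$. Hence they determine $\mH(N,I)$, and there are at most $q^{\eta mn}$ choices.
\item The restrictions of the $D$ words to a fixed complement of $N$. There are $q^{Dm(n-\nu)}$ choices.
\end{enumerate}
The total exponent is at most $f(\nu)+(3t+1)\eta mn+O(m)$, where
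$$f(\nu):=Dm(n-\nu)+\nu(n-\nu)+t\nu(\nu-n+r).$$
The function $f$ is convex. So on $[n-r,n]$ it is bounded by the larger of $f(n-r)=Drm+r(n-r)$ and $f(n)=trn$. If $\nu<n-r$, then the last summand of $f(\nu)$ is non-positive, and (\ref{nu}) gives $f(\nu)\le f(n-r)+(t+1)\eta mn$. We conclude by summing over $\nu$ and taking $n$ so large that the term $O(m)$ is at most $\eta mn$.
\end{proof}

\begin{theorem}\label{randmain}
For all $q$, $\ell$, $j\ge1$ and $0<\eps<1$ there are $M$ and $n_0$ with the following property. Let $m\ge n\ge n_0$, and assume
$$\frac kn\le\min\left\{\Big(1-\frac rn\Big)\Big(1-\frac rm\Big),\ 1-\Big(1+\frac{\ell+1}j\Big)\frac rm\right\}-\eps.$$
With probability at least $1-q^{-\eps mn/4}$, a random linear code $\mC$ of dimension $k$ satisfies $\Exc_\ell(\mC,r)\le Mq^{jr}$.
\end{theorem}

\begin{proof}
Let $v:=r(m+n-r)\le mn$. The assumption can be written as
\begin{equation}\label{redund}
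m(n-k)\ge\max\Big\{v,\ \Big(1+\frac{\ell+1}j\Big)rn\Big\}+\eps mn.
\end{equation}
Let $D_0:=\lceil(\ell+2)/\eps\rceil$ and $t_0:=D_0+\ell+1$. Take $L\ge t_0$ at least as large as the constants of Proposition~\ref{count} for $\theta=\eps/2$ and all $2\le t<t_0$. We use Lemma~\ref{counts} to bound the probability that an assumption of Proposition~\ref{criterion} fails.

The probability that $d(\mC)\le r$ is at most $4q^{v-m(n-k)}\le4q^{-\eps mn}$.

If (A) fails, then the span of some $t_0$ words of rank at most $r$ contains $D_0$ independent codewords. This has probability at most
$$(4q^v)^{t_0}q^{t_0^2m}q^{-D_0(v+\eps mn)}\le q^{(\ell+1)v-(\ell+2)mn+O(m)}\le q^{-mn+O(m)}.$$

If (B) fails in dimension $t$, then an $L$-rich space of dimension $t$ contains $D:=\max\{j,t-\ell-1\}$ independent codewords. We have $Drm+r(n-r)\le Dv$ and $t\le D+\ell+1\le D(1+(\ell+1)/j)$. By Proposition~\ref{count} and (\ref{redund}), this has probability at most $q^{\eps mn/2-D\eps mn}\le q^{-\eps mn/2}$.

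For large $n$ the sum of these probabilities is at most $q^{-\eps mn/4}$.
\end{proof}

\begin{corollary}\label{capacity}
If $m-r\ge(\ell+1)n/j$, then the conclusion of Theorem~\ref{randmain} holds for all
$$k/n\le(1-r/n)(1-r/m)-\eps.$$
\end{corollary}

\begin{proof}
In this case $r(m+n-r)\ge(1+(\ell+1)/j)rn$, so the maximum in (\ref{redund}) is $v$.
\end{proof}

The rate in Corollary~\ref{capacity} cannot be increased beyond the capacity.

\begin{proposition}\label{converse}
Assume $k<n-r$ and $k/n\ge(1-r/n)(1-r/m)+\eps$. With probability at least $1-8q^{-\eps mn}$, a random linear code $\mC$ of dimension $k$ satisfies $\Exc_\ell(\mC,r)\ge(q^m-1)/2$.
\end{proposition}

\begin{proof}
Let $u$ be a uniform word, independent of $\mC$, and let $X$ be the number of words $e$ of rank at most $r$ with $u-e\in\mC$. Each of these events has probability $p:=q^{-m(n-k)}$, and any two of them occur together with probability at most $p^2$. So the variance of $X$ is at most its mean, which is at least $q^{\eps mn}/4$ by Lemma~\ref{counts}. By Chebyshev's inequality, $X=0$ has probability at most $4q^{-\eps mn}$. By Markov's inequality, with the stated probability at least half of all words are $r$-close to $\mC$.

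Fix such a code. For each $r$-close word, fix a subspace of dimension $n-r$ on which it agrees with $\mC$. Choose $u_0$ and $u_1$ uniformly, and let $u_i:=0$ for $i\ge2$. For each $\lambda$, the words $u(\lambda)$ and $u_1$ are independent and uniform. The word $u_1$ agrees with $\mC$ on a given subspace of dimension $n-r>k$ with probability at most $q^{-m}$. Hence the expected number of exceptional parameters is at least $q^m(1-q^{-m})/2$.
\end{proof}

\section{Applications and examples}\label{appl}

In this section we spell out what the previous results give for proximity testing. A bound for lines yields a proximity gap for affine spaces of any dimension.

\begin{proposition}\label{affine}
Let $\mC$ be a code and let $\mathcal A\subseteq\F^n$ be an affine subspace. Either all the words of $\mathcal A$ are $r$-close to $\mC$, or at most a fraction $\Exc_1(\mC,r)/(q^m-1)$ of them is.
\end{proposition}

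\begin{proof}
Suppose that $u_0\in\mathcal A$ is not $r$-close to $\mC$. Choose $u_1\in\mathcal A-u_0$ and $\lambda\in\F\setminus\{0\}$ uniformly, so that $u_0+\lambda u_1$ is uniform in $\mathcal A$. By Remark~\ref{gap}, for each $u_1$ this word is $r$-close to $\mC$ for at most $\Exc_1(\mC,r)$ values of $\lambda$.
\end{proof}

\begin{corollary}
A code as in Theorem~\ref{gabmain} has a proximity gap for all affine subspaces at radius $r$, with error at most $2Mq^{r-m}$.
\end{corollary}

\begin{example}
Let $q:=2$, let $m=n$ be even, and let $k:=n/2$. No code with these parameters has unique decoding radius larger than $n/4$. Take $r:=\lfloor0.29\,n\rfloor$. Then $(1-r/n)^2\ge0.5041$ and $m-r\ge2n/3$, so Corollary~\ref{capacity} applies with $\ell=1$, $j=3$ and $\eps=0.004$. For large $n$, almost every linear code with these parameters has mutual correlated agreement at radius $r$, with error $O(2^{-0.13n})$. At radius $\lceil0.3\,n\rceil$, Proposition~\ref{converse} shows that almost every such code has error at least $1/2-o(1)$.
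\end{example}

\begin{example}
Table~\ref{tab} lists the cases of Theorem~\ref{gabmain} and Corollary~\ref{capacity} for lines. Here $R=k/n$, $R^*=(1-r/n)(1-r/m)$, and the constants depend only on $q$ and $\eps$. If $m=n$ and $R>4/9$, then $R\le R^*$ forces $r<m/3$. So for these rates the last row covers all radii up to capacity.

\begin{table}[h!]
\begin{tabular}{|c|c|c|c|}
\hline
code & range & rate & error \\
\hline\hline
random Gabidulin & $m\ge\kappa n$ & $R\le1-r/n-\eps$ & $\Theta(q^{r-m})$ \\
\hline
random linear & $m\ge2n+r$ & $R\le R^*-\eps$ & $O(q^{r-m})$ \\
\hline
random linear & $m\ge n+r$ & $R\le R^*-\eps$ & $O(q^{2r-m})$ \\
\hline
random linear & $r<m/3$ & $R\le R^*-\eps$ & $O(q^{3r-m})$ \\
\hline
\end{tabular}
\caption{Mutual correlated agreement for lines in the rank metric.}
\label{tab}
\end{table}
\end{example}

\begin{remark}
Our results are asymptotic. The constants $\kappa$ and $M$ are effective but very large, and the codes are not explicit. We do not know whether the exponents in the last two rows of Table~\ref{tab} are optimal. Finally, when $r\ge m/3$ and $m<n+r$, Theorem~\ref{randmain} does not give a non-trivial bound at rates close to $R^*$, and the threshold for random linear codes remains open.
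\end{remark}

\end{document}
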